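\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Minimal Element Theorem (\ref{main})}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\MCG{{\mathrm{MCG}}}

\begin{document}

\title{On minimal fibered pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari, Sun and Wang showed that a fibered commensurability class of
hyperbolic $3$-manifolds has exactly one minimal orbifold. We give a
simpler proof, in which the discreteness argument is replaced by a
count of saddle connections. The count is the same for closed and
bounded fibers, and it bounds the degree with which a given bundle
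covers the minimal orbifold.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns {\em fibered commensurability}, a relation introduced
by Calegari, Sun and Wang \cite{CSW}. Roughly speaking, a fibered pair
is a $3$-orbifold foliated by compact leaves, and two pairs are
commensurable if they become the same, foliations included, in a finite
cover. Our aim is a simpler proof of the main theorem of \cite{CSW}:

\begin{mainthm}
In each commensurability class of hyperbolic fibered pairs there is an
orbifold pair which is covered by all the others. It is the only minimal
element of the class.
\end{mainthm}

The original proof studies the isometry group of the singular Sol metric
on the universal cover. The structure of $\mathrm{Isom}(\mathrm{Sol})$
shows that this group preserves the foliation, the Myers--Steenrod
theorem makes it a Lie group, and discreteness follows by excluding
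continuous families of isometries. Masai \cite{Masai1} supplied a further
argument for fibers with boundary. He later gave a second proof, for
orientable surfaces \cite{Masai2}. There one builds a minimal quadratic
differential by successive quotients, shows that the monodromies descend
to it, and then extracts successive common roots.

For closed fibers, a closely related finite index statement appears in
Mosher's notes \cite{Mosher}. One can also obtain a maximal lattice from
hyperbolic geometry, using harmonic forms as suggested in
\cite[\S~3.1]{CSW}, or Cannon--Thurston maps as in \cite{LLR}; the
foliation of the quotient must then be constructed separately.

We keep the group of \cite{CSW}, but regard it as a group of affine maps
of the universal cover of the fiber, and give it no topology. An element
is determined by what it does to one saddle connection. Modulo the
fundamental group of the bundle, it takes that saddle connection to one
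of bounded length, and there are finitely many of these. So the
fundamental group has finite index. This one step replaces the Sol
geometry and Lie theory of \cite{CSW}, the extra argument of
\cite{Masai1}, and both inductions of \cite{Masai2}.

In \S~\ref{definitions} we fix terminology and quote two classical
theorems about surfaces, neither of which involves commensurability.
In \S~\ref{minimal} we make the count and deduce the theorem. We include
a proof that pairs with singular or one-sided leaves also cover the
minimal one. This point is left implicit in \cite{CSW}, and it is our
only reason for quoting Teichm\"uller's theorem. We end with an example
in which the count gives the exact degree.

\subsection{Acknowledgments}
The ingredients of the count are borrowed. Finiteness of the set of
short saddle connections is the usual reason that Veech groups are
discrete \cite{Veech, Vorobets}. Segments of given length and direction
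are counted in \cite{Masai2}, and a saddle connection is used to control
translations of a universal cover in \cite[Lemma~2.2]{ARSVW}.
Normalizing by a power of the monodromy is the device used in
\cite[\S~3.2]{CSW} to study the spectrum. Conjugating group actions by
extremal maps is classical; compare \cite{Macbeath}. Our contribution is
the observation that a single count suffices for the whole group.

\section{Fibered pairs}\label{definitions}

\subsection{Basic definitions}
We follow \cite[\S~2.1]{CSW}, and allow orbifolds throughout.

\begin{definition}
A {\em fibered pair} is a compact connected smooth $3$-orbifold with a
smooth foliation by compact $2$-orbifolds, transverse to the boundary.
One pair {\em covers} another if there is a finite orbifold covering,
not required to be smooth, which pulls back the second foliation to the
first. Pairs with a common cover are {\em commensurable}. A pair is
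{\em minimal} if it is covered by every pair that it covers.
\end{definition}

In \cite{CSW} the foliations need only match up to isotopy. This is the
same relation, since the isotopy can be absorbed into the covering map.
We omit foliations from the notation, and make no assumption of
orientability or co-orientability.

For a homeomorphism $\phi$ of a compact surface $F$, let $[F,\phi]$ be
the quotient of $F\times\R$ by $(p,t)\mapsto(\phi(p),t+c)$, foliated by
the fibers; the choice of $c>0$ is immaterial. We write $\MCG(F)$ for
the group of isotopy classes of all homeomorphisms of $F$. Isotopies are
free to move the boundary.

A pair is {\em hyperbolic} if its interior has a complete hyperbolic
metric of finite volume. By Selberg's lemma, such a pair is covered by
an orientable manifold with co-orientable foliation. This cover is a
bundle $[F,\phi]$ where $F$ is orientable, $\chi(F)<0$, and $\phi$
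preserves orientation.

\subsection{Standard form for pseudo-Anosov automorphisms}
From now on $F$ is compact, connected and orientable, with $\chi(F)<0$.
A {\em flat structure} on $F$ is a Euclidean cone metric on the closed
surface obtained by collapsing each boundary circle to a point, with
charts $(x,y)$ away from the cone points which differ by maps
$z\mapsto\pm z+c$. The {\em singular points} are the collapsed circles
and the other cone points; the latter must have angle at least $3\pi$.
The singular set is finite, and is nonempty because $\chi(F)<0$. We
recover $F$ by regarding each boundary circle as the circle of
directions at its singular point. A flat structure lifts to every cover
of $F$.

\begin{definition}\label{symmetry}
A homeomorphism $g$ of $F$, or of a cover of $F$, is a {\em symmetry} if
it preserves the set of nonsingular points, and for some $s\in\R$ one of
the following two formulae describes it in all charts:
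$$(x,y)\mapsto(\pm e^{s}x,\pm e^{-s}y)+c,\qquad
(x,y)\mapsto(\pm e^{s}y,\pm e^{-s}x)+c.$$
The signs are independent, and they and $c$ may depend on the charts.
An orientation-preserving symmetry of $F$ of the first kind with
$\lambda=e^s>1$ is {\em pseudo-Anosov}, with {\em dilatation} $\lambda$.
\end{definition}

A symmetry carries the metric $m_t=e^{-2t}dx^2+e^{2t}dy^2$ to $m_{s+t}$
or $m_{s-t}$, according to its kind. So the symmetries of a surface act
on its product with $\R$, by
\begin{equation}\label{action}
g(p,t)=(g(p),s\pm t).
\end{equation}

\begin{theorem}[Thurston; see \cite{Thurston, FLP}]\label{pA}
\leavevmode
\begin{enumerate}
\item If $\phi$ preserves orientation and $[F,\phi]$ is hyperbolic, then
$\phi$ is isotopic to a map which is pseudo-Anosov for some flat
structure.
\item If $\phi$ is pseudo-Anosov, each element of $\MCG(F)$ which
conjugates the class of $\phi$ to that of $\phi^{\pm1}$ contains exactly
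one symmetry of its flat structure.
\end{enumerate}
\end{theorem}

Part (2) is the uniqueness of the pseudo-Anosov representative. It is
usually stated as follows: isotopic pseudo-Anosov maps are conjugate by
a homeomorphism isotopic to the identity, and the transverse measures of
their foliations are unique up to scale \cite[Expos\'e~12]{FLP}; see
also \cite[\S~2]{BP} for punctured surfaces. To translate, choose $g$ in
the given class with $g\phi g^{-1}=\phi^{\pm1}$. It preserves or
exchanges the two foliations and rescales their measures, by reciprocal
factors since the total area is unchanged. So it is a symmetry. A
symmetry isotopic to the identity is neither pseudo-Anosov nor the
inverse of one, so it is conformal for some $m_t$, and is therefore the
identity.

\begin{theorem}[Teichm\"uller; see \cite{Ahlfors, Abikoff}]\label{extremal}
Each isotopy class of orientation-preserving homeomorphisms between two
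compact Riemann surfaces with $\chi<0$, possibly bordered, contains a
unique {\em extremal} map, i.e.\ one of least quasiconformal distortion.
Any sequence in the class whose distortions tend to this least value
converges uniformly to the extremal map.
\end{theorem}

The bordered case comes from the closed case by doubling. The last
sentence follows from uniqueness and the compactness of families of
bounded distortion.

\section{Minimal elements}\label{minimal}

\begin{theorem}\label{main}
In each commensurability class of hyperbolic fibered pairs there is an
orbifold pair which is covered by all the others. Up to isomorphism, it
is the only minimal element of the class.
\end{theorem}

We give the proof in \S~\ref{proof}, after two lemmas. By
Theorem~\ref{pA}~(1), the class contains a bundle $M=[F,\phi]$ with
$\phi$ pseudo-Anosov, of dilatation $\lambda$. Let $\Lambda$ be the group
of all symmetries of the universal cover $\tilde F$, and let
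$\Gamma<\Lambda$ consist of all lifts of powers of $\phi$. Under the
action \eqref{action} we have $M=(\tilde F\times\R)/\Gamma$.

\subsection{Counting saddle connections}
A {\em saddle connection} is a straight segment with singular endpoints
and no singular point in its interior. There is at least one in $F$:
take a shortest path between distinct singular points or, if there is
only one such point, a shortest essential loop based there.

It is well known that $F$ has only finitely many saddle connections of
length at most $L$. Otherwise infinitely many would leave one singular
point, in directions converging to a limit from one side, say the left.
Travel a distance $L$ in the limiting direction, keeping an angle $\pi$
on the left at each singular point. Along the left of this path lies a
thin immersed open rectangle free of singular points. Rays slightly to
the left of the limiting direction stay in it for a distance $L$, a
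contradiction.

A {\em flag} is a saddle connection together with a choice of direction
and of side.

\begin{lemma}\label{count}
The group $\Lambda$ acts freely on the flags of $\tilde F$, and
$[\Lambda:\Gamma]$ is finite.
\end{lemma}

\begin{proof}
A symmetry which fixes a flag preserves orientation and fixes the
segment pointwise. Its derivative there has determinant $1$ and an
eigenvalue $1$, and the only such matrix allowed by
Definition~\ref{symmetry} is the identity. So the symmetry is the
identity on an open set, and hence everywhere, since the nonsingular
set is connected.

Fix a flag $\sigma$ of $\tilde F$, of length $\ell$. Choose one lift to
$\tilde F$ of each flag of $F$ of length at most $\lambda\ell$, and call
these $\sigma_1,\dots,\sigma_N$. Let $g\in\Lambda$. After composing $g$
on the left with a lift of a power of $\phi$, we have
$0\le s<\log\lambda$, so $g\sigma$ has length at most $\lambda\ell$.
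After composing further with a deck transformation, $g\sigma$ is some
$\sigma_i$. By freeness at most $N$ elements of $\Lambda$ have this
property, so $[\Lambda:\Gamma]\le N$.
\end{proof}

\subsection{Conjugating actions}
Say that a group action on $F\times\R$ is {\em fibered} if it is properly
discontinuous and cocompact, permutes the leaves $F_t=F\times\{t\}$, and
preserves some smooth structure in which these leaves form a smooth
foliation transverse to the boundary.

\begin{lemma}\label{conjugate}
Two fibered actions of a group $V$ which induce the same homomorphism
$V\to\MCG(F)$ are conjugate by a homeomorphism which permutes the leaves.
\end{lemma}

\begin{proof}
Each action on the leaf space $\R$ is proper and cocompact. Its image is
therefore infinite cyclic or infinite dihedral, and its kernel is the
largest finite normal subgroup of $V$. The infinite cyclic and dihedral
groups each have just one such action up to conjugacy, so we may assume
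that the two actions on $\R$ agree.

Choose an invariant Riemannian metric for each action. This gives two
conformal structures on each $F_t$. Let $h_t$ be the extremal map from
the first to the second which is isotopic to the identity. If $v\in V$
acts as $v_1$ and $v_2$, then $v_2^{-1}h_{v(t)}v_1$ is also extremal and
isotopic to the identity, so it equals $h_t$. Thus the $h_t$ assemble to
an equivariant bijection $h$ of $F\times\R$.

For either metric, a smooth local trivialization identifies $F_u$ with
$F_t$ by maps whose distortion tends to $1$ as $u\to t$. Viewed as a map
of $F_t$, therefore, $h_u$ has distortion tending to that of $h_t$, and
$h_u\to h_t$ uniformly by Theorem~\ref{extremal}. So $h$ is continuous.
Since $F$ is compact, $h$ is a homeomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}

\begin{proof}
By Lemma~\ref{count}, $\Lambda$ acts properly discontinuously on
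$\tilde F\times\R$, because $\Gamma$ does. The action \eqref{action}
permutes the leaves, and is smooth away from the lines $\{p\}\times\R$
with $p$ an interior singular point. If $p$ has angle $k\pi$, use the
chart $(re^{2i\theta/k},t)$ near this line, where $(r,\theta)$ are polar
coordinates for $m_t$ with $\theta$ measured from a horizontal ray at
$p$. In these charts symmetries act by Euclidean isometries. Hence
$$O=(\tilde F\times\R)/\Lambda$$
is a fibered pair, covered by $M$ with degree $[\Lambda:\Gamma]$.

Let $O'$ be any pair commensurable with $M$. We show that $O'$ covers
$O$. Choose a common cover $M'$ of $M$ and $O'$; passing to a further
cover, we make it regular over $O'$. Then
$M'=(\tilde F\times\R)/\Gamma'$ with $\Gamma'$ of finite index in
$\Gamma$. That is, $M'=[F',\psi]$, where $F'$ is a finite cover of $F$
and $\psi$ is a lift of a positive power of $\phi$. Note that $\psi$ is
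pseudo-Anosov for the lifted flat structure.

The deck transformations of $M'\to O'$ preserve the foliation, so they
lift to the infinite cyclic cover $F'\times\R$. Let $V$ be the group of
all these lifts. Its action is fibered, with quotient $O'$. The deck
group $\langle\tau\rangle\cong\Z$ of $F'\times\R\to M'$ is normal of
finite index in $V$, and its generator $\tau$ induces the mapping class
of $\psi$. Each $v\in V$ conjugates $\tau$ to $\tau^{\pm1}$, so by
Theorem~\ref{pA}~(2) its mapping class contains a unique symmetry
$\rho(v)$ of $F'$. By uniqueness, $\rho$ is a homomorphism and
$\rho(\tau)=\psi$.

Through $\rho$ and \eqref{action} we get a second action of $V$ on
$F'\times\R$. It agrees with the first on $\langle\tau\rangle$ and is
smooth in the charts above, so it is fibered too. Now
Lemma~\ref{conjugate} gives an isomorphism of pairs
$$O'\cong(F'\times\R)/\rho(V)=(\tilde F\times\R)/\Lambda',$$
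where $\Lambda'$ consists of all lifts to $\tilde F$ of elements of
$\rho(V)$. Since $\Gamma'\le\Lambda'\le\Lambda$, the index of $\Lambda'$
in $\Lambda$ is finite, and $O'$ covers $O$.

In particular every pair covered by $O$ covers $O$, so $O$ is minimal;
and if $O'$ is minimal, then $O$ and $O'$ cover each other. These
coverings have degree one. Indeed, the positive number
$-\chi(F)\log\lambda$ is multiplicative under coverings of pseudo-Anosov
bundles. Dividing by degrees extends it to a multiplicative invariant of
all pairs in the class.
\end{proof}

\subsection{The degree of the covering}
Define the {\em area} of a flag with horizontal and vertical
displacements $x$ and $y$ to be $|xy|$. For $a>0$, let $n(a)$ be the
number of $\phi$-orbits of flags of area $a$ in $F$. This is finite,
since each orbit contains a flag with $\lambda^{-1}\le|x/y|\le\lambda$,
and these have bounded length.

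\begin{corollary}
The degree of $M\to O$ divides $n(a)$ for every $a>0$.
\end{corollary}

\begin{proof}
The group $\Lambda$ acts freely on the flags of area $a$ in $\tilde F$,
and $\Gamma$ has $n(a)$ orbits on them.
\end{proof}

\begin{example}[Figure eight knot]
Let $\omega$ be the golden ratio, and embed $\Z[\omega]$ in $\R^2$ by
$u\mapsto(u,\bar u)$, where the bar denotes Galois conjugation. Let $F$
be the quotient torus, blown up at the origin, and let $\phi$ be
multiplication by $\omega^2$. Then $M$ is the exterior of the figure
eight knot. The directed saddle connections of area $1$ correspond to
the units $\pm\omega^k$. They fall into four $\phi$-orbits, so $n(1)=8$.
On the other hand, multiplication by units and Galois conjugation
generate a group of symmetries of $F$ in which $\langle\phi\rangle$ has
index $8$. So $M\to O$ has degree exactly $8$.

Multiplication by $-1$ has interior fixed points, so $O$ is not a
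manifold, although $\phi$ has no interior singular point. Thus the
supplementary assertion in \cite[\S~2.3]{Masai1} (arXiv version), that
the minimal element is then a manifold, does not hold in this example.
\end{example}

\end{document}
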